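\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
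\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title[Vanishing viscosity for helical flows]{The vanishing viscosity limit for helical flows with swirl of order $\sqrt{\nu}$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit for helically symmetric solutions of the three-dimensional Navier-Stokes equations in the whole space. Jiu, Lopes Filho, Niu and Nussenzveig Lopes proved subsequential convergence to an Euler flow when the data converge in $H^1$ and their helical swirl is $\mathcal{O}(\nu)$ in $L^2$. We weaken the swirl condition to $o(\sqrt{\nu}\log\log(1/\nu))$ and allow vorticity in $L^p$ for any $p>1$. For $H^1$ data the convergence holds in $C([0,T];L^2)$ and the limit conserves energy. We show that $\sqrt{\nu}$ is the exact threshold for uniform vorticity bounds, so convergence persists in a range where those bounds fail. For limit data with bounded vorticity, and for a residual set of $H^1$ data, no rate is needed at all.
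\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$ filling $\R^3$, with velocity $\bu^\nu$ and pressure $P^\nu$, obeys the Navier-Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\bu^\nu+\bu^\nu\cdot\nabla\bu^\nu+\nabla P^\nu=\nu\Delta\bu^\nu,\\[1mm]
\dv\bu^\nu=0,\qquad \bu^\nu|_{t=0}=\bu_0^\nu.
\end{array}
\right.
\end{equation}
We ask whether, as $\nu\to0$, its motion approaches a solution of the Euler equations
\begin{equation}\label{E}
\left\{
\begin{array}{l}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla P=0,\\[1mm]
\dv\bu=0,\qquad \bu|_{t=0}=\bu_0.
\end{array}
\right.
\end{equation}

Much is known when the vorticity is essentially a transported scalar. For planar flows see Yudovich \cite{Y} and Chemin \cite{Ch} in the case of bounded vorticity, and \cite{CLLS,CS} in the case of $L^p$ vorticity. For axisymmetric flows without swirl see \cite{BW}. In the latter class the absence of swirl is preserved by both \eqref{NS} and \eqref{E}.

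Helical flows are invariant under the screw motions generated by $\bxi=(x_2,-x_1,1)$, and the role of the swirl is played by $\eta=\bu\cdot\bxi$. Global well-posedness of \eqref{NS} in this class goes back to Mahalov, Titi and Leibovich \cite{MTL}; see \cite{JLNN,GH} for the whole space. For \eqref{E} the global theory assumes $\eta=0$. Classical solutions were obtained by Dutrifoy \cite{D}, solutions with bounded vorticity by Ettinger and Titi \cite{ET} and by Guo and Zhao \cite{GZ}, and solutions with $L^p$ vorticity in \cite{BLL,JLN}; see also \cite{DLN} for exterior domains. The difficulty in connecting the two theories is that viscosity creates helical swirl, and helical swirl creates vorticity.

The closest result to ours is due to Jiu, Lopes Filho, Niu and Nussenzveig Lopes \cite{JLNN}, and we know of no later improvement of it. They assume that $\bu_0^\nu\to\bu_0$ in $H^1$ and $\|\eta_0^\nu\|_{L^2}\le C\nu$. They prove that a subsequence of $\bu^\nu$ converges in $L^2(0,T;L^2_{loc})$ to a weak solution of \eqref{E} without swirl, of class $L^\infty(0,T;H^1_{loc})$. In this paper we prove the following.
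\begin{itemize}
\item The same conclusion holds if $\|\eta_0^\nu\|_{L^2}=o(\sqrt\nu\log\log(1/\nu))$. The convergence is in fact uniform in time and global in space, and no energy is lost. Local convergence holds for vorticity in $L^p$, for every $p>1$ (Theorem \ref{main}).
\item The vorticity is bounded in $L^2(0,T;L^q_{loc})$, $1<q<2$, for $H^1$-convergent data with swirl $\mathcal{O}(\sqrt\nu)$. This fails for every larger order (Theorem \ref{sharp}).
\item If $\bu_0$ has bounded vorticity, or is generic in $H^1$, the hypothesis on the swirl can be deleted (Theorem \ref{norate}).
\end{itemize}
We do not decide whether that hypothesis can be deleted for \emph{every} $\bu_0\in H^1$ without swirl.

We use the decomposition of helical fields and the energy estimate for the swirl from \cite{JLNN}, but we do not try to bound the enstrophy. We split the vorticity into a part carried from the initial data, a negligible part, and a part generated by the swirl. In $L^q$, $q<2$, the last part obeys a linear Gronwall inequality, which bounds it by $e^{CM}$, where $M\approx\nu^{-1/2}\|\eta_0^\nu\|_{L^2}$. Its source is also the divergence of a small field. By duality and the logarithmic estimate of Crippa and De Lellis \cite{CDL}, this gains a power of $\log(1/\nu)$ in a negative Sobolev norm. The gain beats $e^{CM}$ when $M=o(\log\log(1/\nu))$. Duality was used for planar inviscid limits in \cite{CS}, and the stochastic form of the estimate of \cite{CDL} is found in Bru\`e and Nguyen \cite{BN}.

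Section 2 collects facts about helical fields and states the results. Section 3 contains the a priori estimates, and Section 4 the proof of Theorem \ref{main}. Theorems \ref{sharp} and \ref{norate} are proved in Sections 5 and 6.

\section{Preliminaries and main results}

Let $R_\theta$ be the clockwise rotation by $\theta$ about the $x_3$-axis, and let $S_\theta\bx=R_\theta\bx+\theta\be_3$. A function $f$ is \emph{helical} if $f\circ S_\theta=f$ for all $\theta$, and a vector field $\bv$ is helical if $\bv\circ S_\theta=R_\theta\bv$. Equivalently (see \cite{ET}),
\[
\bxi\cdot\nabla f=0,\qquad \bxi\cdot\nabla\bv=J\bv,\qquad\text{where } J\bv:=\bv\times\be_3=\bv\cdot\nabla\bxi .
\]
Such objects are $2\pi$-periodic in $x_3$, so we work on $\D=\R^2\times(\R/2\pi\mathbb{Z})$. We write
\[
\bx'=(x_1,x_2,0),\quad r=|\bx'|,\quad N=|\bxi|^2=1+r^2,\quad \D_R=\{r<R\},
\]
and $\|\cdot\|_p$ for the norm of $L^p(\D)$. We fix cut-offs $\chi_R=\chi(r/R)$, with $0\le\chi\le1$ smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We also fix a radial mollifier $\rho_\delta$ on $\R^3$, supported in the ball of radius $\delta$.

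\begin{lem}\label{sob}
Let $1<q<2$ and $1/q^*=1/q-1/2$. Helical fields satisfy
\begin{equation}\label{sobolev}
\|\bv\|_{q^*}\le C\|\nabla\bv\|_q,\quad
\|\bv\|_3^3\le C\|\bv\|_2^2\|\nabla\bv\|_2,\quad
\|\bv\|_{H^{1-2/q}}\le C\|\bv\|_q,
\end{equation}
for $\bv$ in $W^{1,q}$, $H^1$ and $L^q$ respectively. For $1<s<\infty$ and any $\bv\in W^{1,s}(\D)$,
\begin{equation}\label{divcurl}
\|\nabla\bv\|_s\le C(\|\dv\bv\|_s+\|\curl\bv\|_s).
\end{equation}
\end{lem}

\begin{proof}
The Lebesgue norms of $\bv$ and $\nabla\bv$ on a horizontal plane do not depend on the plane. Hence \eqref{sobolev} follows from the corresponding inequalities on $\R^2$. For the last one we also use $L^2_{x_3}H^{-s}(\R^2)\subset H^{-s}(\D)$, $s\ge0$. Estimate \eqref{divcurl} is the $L^s$ boundedness of the Riesz transforms.
\end{proof}

\begin{defn}
The \emph{helical swirl} and the \emph{reduced vorticity} of a helical field $\bv$, with $\bom=\curl\bv$, are
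\[
\eta=\bv\cdot\bxi,\qquad \Omega=\frac{\bom\cdot\bxi}{N}+\frac{2\eta}{N^2}.
\]
\end{defn}

Both are helical functions. By the next lemma, $\Omega$ is the quantity called $\Omega_3$ in \cite{JLNN}.

\begin{lem}\label{ident}
For a helical field $\bv$,
\begin{equation}\label{om}
\bom=\Big(\Omega-\frac{2\eta}{N^2}\Big)\bxi+\frac{\nabla\eta\times\bxi}{N},
\qquad N\omega_3=\bom\cdot\bxi-\bx'\cdot\nabla\eta .
\end{equation}
The field $\mathbf{V}=\bv-\eta\bxi/N$ is helical, with $\dv\mathbf{V}=\dv\bv$ and $\curl\mathbf{V}=\Omega\bxi$.
\end{lem}

\begin{proof}
Since $\curl\bxi=-2\be_3$, we have
\[
\nabla\eta=\bxi\cdot\nabla\bv+\bv\cdot\nabla\bxi+\bxi\times\bom-2J\bv=\bxi\times\bom.
\]
This determines the part of $\bom$ orthogonal to $\bxi$ and gives the first identity. The second is its third component. The rest follows from $\bxi\cdot\nabla\eta=0$, $\dv(\bxi/N)=0$ and $\curl(\bxi/N)=-2\bxi/N^2$.
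\end{proof}

Let $\V$ be the space of divergence free helical fields in $H^1(\D)$, and let $\V_0$ be the closed subspace of fields with zero helical swirl. For $\bu_0^\nu\in\V$, problem \eqref{NS} has a unique global solution in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, and it is helical \cite[Section 3]{JLNN}. Like any strong solution, it lies in $C([0,T];H^1)\cap L^2(0,T;L^\infty)$, is smooth with bounded derivatives on $[\tau,T]$ for $\tau>0$, and satisfies
\begin{equation}\label{energy}
\|\bu^\nu(t)\|_2^2+2\nu\int_0^t\|\nabla\bu^\nu\|_2^2\,ds=\|\bu_0^\nu\|_2^2 .
\end{equation}
Its pressure $P^\nu=\mathcal{R}_i\mathcal{R}_j(u_i^\nu u_j^\nu)$ is helical; here $\mathcal{R}_i\mathcal{R}_j=\partial_i\partial_j(-\Delta)^{-1}$.

\begin{defn}
A \emph{helical weak solution} of \eqref{E} is a divergence free helical field $\bu\in L^\infty(0,T;L^2)\cap C([0,T];L^2_{loc})$ such that
\[
\int_0^T\!\!\int_\D\big(\partial_t\Phi+\bu\cdot\nabla\Phi\big)\cdot\bu\,d\bx\,dt+\int_\D\Phi(0)\cdot\bu_0\,d\bx=0
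\]
for all divergence free $\Phi\in C_c^\infty([0,T)\times\D)$.
\end{defn}

We can now state our results.

\begin{thm}\label{main}
Let $1<p\le\infty$ and $T>0$. Let $\{\bu_0^\nu\}_{0<\nu\le1}\subset\V$ be bounded in $L^2$, with helical swirls $\eta_0^\nu$ and reduced vorticities $\Omega_0^\nu$. Assume that $\bu_0^\nu\to\bu_0$ in $L^2(\D)$, that $\Omega_0^\nu$ is bounded in $L^p(\D)$, and that
\begin{equation}\label{hyp}
\|\eta_0^\nu\|_2=o\big(\sqrt\nu\,\log\log(1/\nu)\big)\quad\text{as }\nu\to0 .
\end{equation}
\begin{enumerate}
\item Every sequence $\nu\to0$ has a subsequence along which $\bu^\nu$ converges in $C([0,T];L^2_{loc})$. Every such limit $\bu$ is a helical weak solution of \eqref{E} with zero helical swirl, and $\curl\bu=\Omega\bxi$ with $\Omega\in L^\infty(0,T;L^p)$. If $p\ge2$, then $\Omega$ is a weak solution of $\partial_t\Omega+\bu\cdot\nabla\Omega=0$ whose initial value is the reduced vorticity of $\bu_0$.
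\item If $p=2$, then $\bu\in C([0,T];L^2)\cap L^\infty(0,T;H^1_{loc})$ and $\|\bu(t)\|_2=\|\bu_0\|_2$ for all $t$. Along the same subsequence,
\[
\sup_{0\le t\le T}\|\bu^\nu(t)-\bu(t)\|_2\to0,\qquad \nu\int_0^T\|\nabla\bu^\nu\|_2^2\,dt\to0 .
\]
\item If $\|\eta_0^\nu\|_2\le C\sqrt\nu$, then $\{\bu^\nu\}$ is bounded in $L^2(0,T;W^{1,q}_{loc})$ whenever $1<q<2$ and $q\le p$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $|\Omega|\le|\bom|+2|\bv|$, convergence of the data in $H^1$ gives the bound on $\Omega_0^\nu$ with $p=2$. So Theorem \ref{main} contains the main theorem of \cite{JLNN}. When $p<2$ the limit datum need not be in $H^1$. For example, take $\bu_0=\bxi\times\nabla\psi/N$ with $\psi\in W^{2,p}$ helical and compactly supported, and obtain $\bu_0^\nu$ by mollifying $\psi$.
\end{rem}

The order $\sqrt\nu$ in item (3) is optimal, even for data converging in $H^1$.

\begin{thm}\label{sharp}
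Let $\mu(\nu)\to\infty$ as $\nu\to0$, however slowly. There are smooth, compactly supported $\bu_0^\nu\in\V$, defined for small $\nu$, with $\|\bu_0^\nu\|_{H^1}\to0$ and $\|\eta_0^\nu\|_2\le\mu(\nu)\sqrt\nu$, such that
\[
\lim_{\nu\to0}\int_0^T\|\curl\bu^\nu\|_{L^q(\D_2)}\,dt=\infty\qquad\text{for all }T>0\text{ and }q>1 .
\]
\end{thm}

In particular, \eqref{hyp} admits families whose vorticity is unbounded in all of these spaces. Our last result removes \eqref{hyp} for a large set of data.

\begin{thm}\label{norate}
There is a dense $G_\delta$ subset $\mathcal{G}$ of $\V_0$, containing every $\bu_0\in\V_0$ with $\curl\bu_0\in L^\infty$, with the following property. For each $\bu_0\in\mathcal{G}$ there is a global helical weak solution $\bu$ of \eqref{E} such that, whenever $\nu_n\to0$, $\bu_0^n\in\V$ and $\bu_0^n\to\bu_0$ in $L^2$, the corresponding solutions of \eqref{NS} converge to $\bu$ in $C([0,T];L^2)$ for every $T$. The solution $\bu$ has zero helical swirl, conserves energy and belongs to $L^\infty(0,T;H^1_{loc})$.
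\end{thm}

\section{A priori estimates}

In this section the data are as in Theorem \ref{main}, and we omit the superscript $\nu$. We fix $q\in(1,2)$ with $q\le p$, let $q'$ be its conjugate exponent, and put
\[
M=1+\nu^{-1/2}\|\eta_0\|_2 .
\]
Constants may depend on $T$, $p$, $q$ and the bounds for $\|\bu_0\|_2$ and $\|\Omega_0\|_p$. They do not depend on $\nu$ or $M$. Define
\[
\mathcal{L}f=\dv\big(N^{-1}\nabla(Nf)\big)=\Delta f+\dv(\bb f),\qquad
\mathcal{A}f=\partial_tf+\bu\cdot\nabla f-\nu\mathcal{L}f,
\]
where $\bb=2\bx'/N$. The field $\bb$ is Lipschitz, $|\bb|\le1$, and $\dv\bb=4/N^2\in(0,4]$.

The next two lemmas are essentially in \cite[Section 4]{JLNN}. We prove them in the form that we need.

\begin{lem}\label{eqs}
With $\bF=N^{-2}(2\eta\bu-\eta^2\be_3)$,
\begin{align}
\partial_t\eta+\bu\cdot\nabla\eta&=\nu\Delta\eta+2\nu\omega_3,\label{eqeta}\\
\mathcal{A}\Omega&=\dv\bF-2\nu\mathcal{L}(\eta/N^2).\label{eqOm}
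\end{align}
\end{lem}

\begin{proof}
Let $D_t=\partial_t+\bu\cdot\nabla$. For any field $\bv$ we have $\bxi\cdot\Delta\bv=\Delta(\bxi\cdot\bv)+2(\curl\bv)_3$. The inner product of \eqref{NS} with $\bxi$ gives $D_t\eta=\nu\bxi\cdot\Delta\bu$, which is \eqref{eqeta}.

Let $w=\bom\cdot\bxi$ and $\gamma=w/N=\Omega-2\eta/N^2$. Take the inner product of $D_t\bom=\bom\cdot\nabla\bu+\nu\Delta\bom$ with $\bxi$. Since $\bom\cdot\nabla\eta=0$ and $J$ is antisymmetric,
\[
D_tw=2\bom\cdot J\bu+\nu\Delta w+2\nu(\curl\bom)_3 .
\]
We have $2\bxi\cdot J\bu=D_tN$ and $\bxi\times J\bu=\bu-\eta\be_3$. Hence the first identity in \eqref{om} gives
\[
2\bom\cdot J\bu=\gamma D_tN+\frac2N(\bu\cdot\nabla\eta-\eta\partial_3\eta).
\]
The second identity, applied to the helical field $\bom$, gives
\[
\nu N(\curl\bom)_3=-\nu\bxi\cdot\Delta\bu-\nu\bx'\cdot\nabla w=-D_t\eta-\nu\bx'\cdot\nabla w .
\]
Therefore $D_t\gamma=\nu\mathcal{L}\gamma-N^{-2}\big(2\partial_t\eta+\partial_3(\eta^2)\big)$. Adding $D_t(2\eta/N^2)$ yields \eqref{eqOm}.
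\end{proof}

\begin{lem}\label{swirl}
We have $\sup_{t\le T}\|\eta\|_2\le C\sqrt\nu M$ and $\|\eta\|_{L^2(0,T;H^1)}\le CM$.
\end{lem}

\begin{proof}
Let $\zeta=(1+r^2/R^2)^{-1/2}$ with $R\ge1$. Then $\zeta\eta\in C([0,T];H^1)$ and $|\nabla\zeta|\le\zeta/R$. Multiply \eqref{eqeta} by $\zeta^2\eta$, and integrate by parts also in the term containing $\omega_3=\partial_1u_2-\partial_2u_1$. By Young's inequality,
\[
\frac{d}{dt}\|\zeta\eta\|_2^2+\nu\|\zeta\nabla\eta\|_2^2\le C\nu\|\bu\|_2^2+\frac CR(1+\|\bu\|_\infty)\|\zeta\eta\|_2^2 .
\]
Apply Gronwall's lemma and \eqref{energy}, and let $R\to\infty$ with $\nu$ fixed. This gives $\|\eta(t)\|_2^2+\nu\int_0^t\|\nabla\eta\|_2^2\le\|\eta_0\|_2^2+C\nu$.
\end{proof}

Since $\bu\in L^2(0,T;L^\infty)$, the Cauchy problem for $\mathcal{A}$ is uniquely solvable in $C([0,T];L^2)\cap L^2(0,T;H^1)$ for initial data in $L^2$ and sources in $L^2(0,T;H^{-1})$. Since $\dv\bu=0$ and $\dv\bb\le4$, the usual $L^s$ estimate reads
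\begin{equation}\label{Ls}
\|f(t)\|_s\le e^{4T}\Big(\|f(0)\|_s+\int_0^t\|\mathcal{A}f\|_s\,d\tau\Big),\qquad1<s\le\infty .
\end{equation}
By \eqref{eqOm} we may write $\Omega=\Omega_a+\Omega_b+\Omega_c$, where
\begin{equation}\label{split}
\begin{array}{ll}
\mathcal{A}\Omega_a=0,&\Omega_a(0)=\Omega_0,\\
\mathcal{A}\Omega_b=\dv\bF,&\Omega_b(0)=0,\\
\mathcal{A}\Omega_c=-2\nu\mathcal{L}(\eta/N^2),\qquad&\Omega_c(0)=0 .
\end{array}
\end{equation}
All three parts are helical, by uniqueness.

\begin{lem}\label{bounds}
We have $\sup_{t\le T}\|\Omega_a\|_p\le C$ and $\sup_{t\le T}\|\Omega_c\|_2\le C\sqrt\nu M$. Moreover, there is a constant $C_0$ such that
\begin{equation}\label{K}
\sup_{t\le T}\|\Omega_b\|_q+\|\dv\bF\|_{L^1(0,T;L^q)}+\|N^{-3/2}\bu\|_{L^2(0,T;W^{1,q})}\le K:=e^{C_0M}.
\end{equation}
\end{lem}

\begin{proof}
The bound for $\Omega_a$ is \eqref{Ls}. Put $g(t)=\|\eta(t)\|_{H^1}$, so that $\|g\|_{L^2(0,T)}\le CM$. The energy estimate
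\[
\frac12\frac{d}{dt}\|\Omega_c\|_2^2+\nu\|\nabla\Omega_c\|_2^2\le2\nu\|\Omega_c\|_2^2+C\nu g\|\nabla\Omega_c\|_2
\]
gives the bound for $\Omega_c$.

Let $\bv=N^{-3/2}\bu$. This field is helical and belongs to $L^\infty(0,T;W^{1,q})$ for each fixed $\nu$. By \eqref{om},
\[
|\bv|+|\dv\bv|+|\curl\bv|\le CN^{-1}\big(|\Omega|+|\eta|+|\nabla\eta|+|\bu|\big).
\]
The weight $N^{-1}$ lies in $L^s(\D)$ for all $1<s\le\infty$, so multiplication by it maps $L^p$, $L^q$ and $L^2$ into $L^q$. Lemma \ref{sob} gives
\begin{equation}\label{v}
\|\bv\|_{q^*}+\|\bv\|_{W^{1,q}}\le C\big(M+g+\|\Omega_b\|_q\big).
\end{equation}
Next, $\dv\bF=2\bu\cdot\nabla(\eta/N^2)-2N^{-2}\eta\partial_3\eta$ and $|\eta|\le N^{1/2}|\bu|$. Hence $|\dv\bF|\le C|\bv|(|\eta|+|\nabla\eta|)$, and
\begin{equation}\label{divF}
\|\dv\bF\|_q\le Cg\|\bv\|_{q^*}.
\end{equation}
In particular $\dv\bF\in L^1(0,T;L^q)$. Combining \eqref{Ls}, \eqref{v} and \eqref{divF}, we find
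\[
\|\Omega_b(t)\|_q\le C\int_0^tg\,\big(M+g+\|\Omega_b\|_q\big)\,d\tau .
\]
Gronwall's lemma gives $\|\Omega_b(t)\|_q\le CM^2e^{CM}$. As $M\ge1$, estimate \eqref{K} now follows from \eqref{v} and \eqref{divF}.
\end{proof}

To show that $\Omega_b$ is weakly small we use the adjoint of $\mathcal{A}$. Fix $R_0\ge1$ and $t\in(0,T]$. Let $\varphi\in C_c^\infty(\D_{R_0})$ satisfy $|\varphi|\le1$ and $|\nabla\varphi|\le1$, and let $\phi$ be the bounded solution of
\begin{equation}\label{dual}
\partial_s\phi+(\bu-\nu\bb)\cdot\nabla\phi+\nu\Delta\phi=0\quad(0<s<t),\qquad\phi(t)=\varphi .
\end{equation}
Then $\|\phi(s)\|_\infty\le1$ and $\|\phi(s)\|_2\le C$. In the next two lemmas the constants may also depend on $R_0$. The following is a localized version of the argument of \cite{CDL,BN}.

\begin{lem}\label{log}
There is $\delta_0=\delta_0(R_0)>0$ such that, for $0<|\bh|\le\delta\le\delta_0$ and $0<s<t$,
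\[
\|\phi(s,\cdot+\bh)-\phi(s,\cdot)\|_1\le CK\big(\log(1/\delta)\big)^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $W$ be a Brownian motion in $\R^3$. For $s\le\tau\le t$ define
\[
X_\tau(\bx)=\bx+\int_s^\tau(\bu-\nu\bb)(\sigma,X_\sigma(\bx))\,d\sigma+\sqrt{2\nu}\,(W_\tau-W_s).
\]
The drift is smooth with bounded derivatives on $[s,t]$, and $\phi(s,\bx)=\mathbb{E}\,\varphi(X_t(\bx))$. For each path of $W$, the map $X_\tau$ is a diffeomorphism of $\D$ with Jacobian in $[e^{-4T},1]$. Thus $\|f\circ X_\tau\|_\ell\le C\|f\|_\ell$ for $\ell\ge1$, and the set $E=X_t^{-1}(\D_{R_0})$ has measure at most $C$.

Fix a path. The function $d(\bx)=|\varphi(X_t(\bx+\bh))-\varphi(X_t(\bx))|$ vanishes unless $\bx\in E$ or $\bx+\bh\in E$. The second case reduces to the first by a translation, with $\bh$ replaced by $-\bh$. So it suffices to estimate $\int_Ed$.

Let $R\ge2R_0$, and let $E_1$ be the set of $\bx\in E$ for which $X_\tau(\bx)\notin\D_R$ for some $\tau$. On $E_1$,
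\[
\frac R2\le\int_s^t\big(|\bu(\sigma,X_\sigma)|+1\big)\,d\sigma+W^*,\qquad W^*=3\sup_{[0,T]}|W| .
\]
Integrating over $E_1$ and using \eqref{energy}, we get $|E_1|\le C(1+W^*)/R$.

Let $Z_\tau=X_\tau(\bx+\bh)-X_\tau(\bx)$, computed in $\R^3$, and let $E_2$ be the set of $\bx\in E\setminus E_1$ with $|Z_t|>\delta^{1/2}$. For $\by,\bz\in\D_{R+1}$ with $|\by-\bz|\le1$ we have the standard inequality
\[
|\bu(\by)-\bu(\bz)|\le C|\by-\bz|\big(G(\by)+G(\bz)\big).
\]
Here $G$ is the maximal function of $|\nabla\bu|$ over balls of radius at most $2$, set equal to zero outside $\D_{R+1}$. By the maximal theorem and \eqref{K},
\[
\int_0^T\|G\|_q\,d\tau\le C\int_0^T\|\nabla\bu\|_{L^q(\D_{R+3})}\,d\tau\le CR^3K .
\]
The noise cancels in $Z_\tau$. For $\bx\in E_2$, integrate $\frac{d}{d\tau}\log|Z_\tau|$ up to the first time at which $|Z_\tau|=\delta^{1/2}$. This gives
\[
\frac12\log\frac1\delta\le C\int_s^t\big(1+G(\tau,X_\tau(\bx))+G(\tau,X_\tau(\bx+\bh))\big)\,d\tau .
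\]
Integration over $E_2$ and H\"older's inequality yield $|E_2|\le CR^3K/\log(1/\delta)$.

On the rest of $E$ we have $d\le\delta^{1/2}$, and $d\le2$ everywhere. Taking expectations,
\[
\|\phi(s,\cdot+\bh)-\phi(s,\cdot)\|_1\le C\Big(\delta^{1/2}+\frac1R+\frac{R^3K}{\log(1/\delta)}\Big).
\]
We conclude by choosing $R=(\log(1/\delta))^{1/4}$.
\end{proof}

\begin{lem}\label{weak}
For $\nu\le\delta_0^4$ and $\varphi$, $t$ as above,
\[
\Big|\int_\D\Omega_b(t)\varphi\,d\bx\Big|\le CK^2\big(\log(1/\nu)\big)^{-1/(4q')}.
\]
\end{lem}

\begin{proof}
Test the equation for $\Omega_b$ with $\phi$ on $[s,t]$, and let $s\to0$. With $\phi_\delta=\rho_\delta*\phi$ we obtain
\[
\int_\D\Omega_b(t)\varphi=\int_0^t\!\!\int_\D\phi\dv\bF=\int_0^t\!\!\int_\D(\phi-\phi_\delta)\dv\bF-\int_0^t\!\!\int_\D\bF\cdot\nabla\phi_\delta .
\]
Lemma \ref{log} and the bound $|\phi|\le1$ give $\|\phi-\phi_\delta\|_{q'}\le CK(\log(1/\delta))^{-1/(4q')}$. By \eqref{K}, the first term on the right is at most $CK^2(\log(1/\delta))^{-1/(4q')}$. Also $\|\bF\|_1\le C\|\eta\|_2\|\bu\|_2\le C\sqrt\nu M$, so the second term is at most $C\sqrt\nu M/\delta$. Take $\delta=\nu^{1/4}$.
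\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Under the hypothesis of item (3), $M$ is bounded, so that item follows from \eqref{K}. We prove items (1) and (2) in three steps.

{\bf Step I. Compactness.} Hypothesis \eqref{hyp} says that $M=o(\log\log(1/\nu))$. Hence $\sqrt\nu M\to0$ and $K=(\log(1/\nu))^{o(1)}$. Fix $R\ge1$. Since $H^3(\D)\subset W^{1,\infty}(\D)$, Lemma \ref{weak} gives
\[
\sup_{t\le T}\|\chi_R\Omega_b^\nu\bxi\|_{H^{-3}}\le C_RK^2\big(\log(1/\nu)\big)^{-1/(4q')}.
\]
By \eqref{sobolev} and \eqref{K}, the same field has norm at most $C_RK$ in $H^{1-2/q}$. Since $-3<-1/q<1-2/q$, interpolation gives, for some $\kappa>0$,
\begin{equation}\label{small}
\sup_{t\le T}\|\chi_R\Omega_b^\nu\bxi\|_{H^{-1/q}}\le C_RK^2\big(\log(1/\nu)\big)^{-\kappa}\longrightarrow0 .
\end{equation}
By Lemma \ref{bounds} and \eqref{sobolev}, the fields $\chi_R\Omega_a^\nu\bxi$ and $\chi_R\Omega_c^\nu\bxi$ are bounded in $L^\infty(0,T;H^{-1/q})$.

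Let $\bU^\nu=\bu^\nu-\eta^\nu\bxi/N$. It is bounded in $L^\infty(0,T;L^2)$ and divergence free, and $\curl\bU^\nu=\Omega^\nu\bxi$. So the divergence and the curl of $\chi_R\bU^\nu$ are bounded in $L^\infty(0,T;H^{-1/q})$ for small $\nu$. By Plancherel's theorem,
\begin{equation}\label{Hs}
\limsup_{\nu\to0}\ \sup_{t\le T}\|\chi_R\bU^\nu\|_{H^{1-1/q}}<\infty .
\end{equation}
Also $\sup_{t\le T}\|\bu^\nu-\bU^\nu\|_2\to0$ by Lemma \ref{swirl}.

By \eqref{NS} and \eqref{energy}, $\partial_t\bu^\nu$ is bounded in $L^\infty(0,T;H^{-3})$. By the Arzel\`a-Ascoli theorem and a diagonal argument, any sequence $\nu\to0$ has a subsequence along which $\chi_R\bu^\nu$ converges in $C([0,T];H^{-3})$ for every $R$. The same is then true of $\chi_R\bU^\nu$. Interpolation with \eqref{Hs} shows that $\bU^\nu$, and hence $\bu^\nu$, converges in $C([0,T];L^2_{loc})$.

{\bf Step II. The limit.} Let $\bu$ be such a limit. Strong local convergence allows us to pass to the limit in the weak form of \eqref{NS}, so $\bu$ is a helical weak solution. Lemma \ref{swirl} gives $\bu\cdot\bxi=0$. Thus $\curl\bu=\Omega\bxi$, where $\Omega(t)$ is the distributional limit of $\Omega^\nu(t)$.

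By \eqref{small} and Lemma \ref{bounds}, $\Omega_b^\nu(t)+\Omega_c^\nu(t)\to0$ in distributions. So $\Omega(t)$ is the weak-$*$ limit of $\Omega_a^\nu(t)$ in $L^p$, and $\Omega\in L^\infty(0,T;L^p)$. If $p\ge2$, then $\bu^\nu\Omega_a^\nu\to\bu\Omega$ in distributions, and the first line of \eqref{split} gives the transport equation. This proves item (1).

{\bf Step III. Energy.} Let $p=2$ and $R\ge1$. Let $\zeta$ be a fixed smooth compactly supported function of $r/R$. By \eqref{divcurl} with $s=2$, which on the Fourier side needs only $\zeta\bu\in L^2$,
\[
\|\nabla(\zeta\bu)\|_2\le C(R\|\Omega\|_2+\|\bu\|_2)\le CR.
\]
Thus $\bu\in L^\infty(0,T;H^1_{loc})$. With $\mathcal{C}_R=\{R<r<2R\}$, the second inequality in \eqref{sobolev} gives
\begin{equation}\label{L3}
\|\bu\|_{L^3(\D_{4R})}^3\le CR,\qquad\|\bu\|_{L^3(\mathcal{C}_R)}^3\le CR\,\|\bu\|_{L^2(r>R/2)}^2 .
\end{equation}

The kernel of $\mathcal{R}_i\mathcal{R}_j$ on $\D$ is $\mathcal{O}(r^{-2})$ for $r\ge1$. In particular $\mathcal{R}_i\mathcal{R}_j$ maps test functions to continuous functions vanishing at infinity. Hence $P^\nu\to P=\mathcal{R}_i\mathcal{R}_j(u_iu_j)$ in distributions, and $(\bu,P)$ solves \eqref{E}. Splitting $u_iu_j$ at $r=4R$, we write $P=P_1+P_2$, with
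\[
\|P_1\|_{3/2}\le C\|\bu\|_{L^3(\D_{4R})}^2,\qquad|P_2|\le CR^{-2}\ \text{ on }\D_{2R}.
\]

We have $\bu\cdot\nabla\bu\in L^\infty(0,T;L^{3/2}_{loc})$. By interior regularity for $-\Delta P=\dv(\bu\cdot\nabla\bu)$, so does $\nabla P$, and therefore so does $\partial_t\bu$. We may thus multiply \eqref{E} by $\chi_R\bu$:
\[
\frac12\int_\D\chi_R\big(|\bu(t)|^2-|\bu_0|^2\big)\,d\bx=\int_0^t\!\!\int_\D\Big(\frac12|\bu|^2+P\Big)\bu\cdot\nabla\chi_R\,d\bx\,ds .
\]
By \eqref{L3}, the inner integral on the right is at most $C\|\bu\|_{L^2(r>R/2)}^{2/3}+CR^{-2}$ in absolute value. Letting $R\to\infty$, dominated convergence gives $\|\bu(t)\|_2=\|\bu_0\|_2$. Since $\bu$ is weakly continuous in $L^2$, it is strongly continuous.

Finally, by \eqref{energy},
\[
\|\bu^\nu(t)-\bu(t)\|_2^2+2\nu\int_0^t\|\nabla\bu^\nu\|_2^2\,ds=\|\bu_0^\nu\|_2^2+\|\bu_0\|_2^2-2\int_\D\bu^\nu(t)\cdot\bu(t)\,d\bx .
\]
The set $\{\bu(t):0\le t\le T\}$ is compact in $L^2$, so its tails are uniformly small. The local convergence then shows that the right-hand side tends to zero uniformly in $t$. This proves item (2).
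\end{proof}

\section{Optimality of the order $\sqrt\nu$}

We let a steady columnar flow shear a short wave of swirl. The mechanism is that of the shear flows of DiPerna and Majda \cite{DM}, and the ansatz is the geometric optics one of \cite{FV,LH}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Decreasing $\mu$, we may assume that $\mu\le\log(1/\nu)$. Let $m=\lceil(\nu\mu)^{-1/2}\rceil$. Then
\begin{equation}\label{m}
\nu m^2\to0,\qquad\nu m^4\to\infty\qquad\text{as }\nu\to0.
\end{equation}

{\bf Step I. Fixed profiles.} Let $\alpha,\beta\in C_c^\infty((1,2))$, let $\theta$ be the polar angle, and set
\[
\bar\bu=\frac{\alpha(r)}{N}(-x_2,x_1,r^2),\qquad
\bu_0^\nu=\bar\bu+\frac{\beta(r)}{m}\cos\big(m(\theta+x_3)\big)\,\bxi .
\]
The field $\bar\bu\in\V_0$ is a steady Euler flow, because $\bar\bu\cdot\nabla\bar\bu=-(\alpha/N)^2\bx'$ is a gradient. Since $\bxi\cdot\nabla(\theta+x_3)=0$, we have $\bu_0^\nu\in\V$. With absolute constants,
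\begin{equation}\label{data}
\|\eta_0^\nu\|_2\le\frac Cm\|\beta\|_{L^2},\qquad
\|\bu_0^\nu\|_{H^1}\le C\Big(\|\alpha\|_{H^1}+\|\beta\|_{L^2}+\frac{\|\beta\|_{H^1}}m\Big).
\end{equation}
In the rest of this step the constants depend on $\alpha$, $\beta$ and $T$, but not on $\nu$.

Put $\bar D=\partial_t+\bar\bu\cdot\nabla$, $\Theta=\theta+x_3-t\alpha(r)$ and $\bk=\nabla\Theta$. Then $\bar D\Theta=0$, $\bk\cdot\bxi=0$ and $|\bk|\ge\max(1,t|\alpha'|)$. Define $\ba$ by the linear equation along trajectories
\[
\bar D\ba+\ba\cdot\nabla\bar\bu=\lambda\bk,\qquad
\lambda=\frac{2\,\bk\cdot(\ba\cdot\nabla\bar\bu)}{|\bk|^2},\qquad\ba(0)=\beta\bxi .
\]
The field $\ba$ is smooth and supported in $\{1<r<2\}$. From $\bar Dk_i=-\bk\cdot\partial_i\bar\bu$ we get $\bar D(\ba\cdot\bk)=0$, so $\ba\cdot\bk=0$. From $\bar\bu\cdot\bxi=0$ we get $\bxi\cdot(\ba\cdot\nabla\bar\bu)=-\bar\bu\cdot J\ba$, so
\[
\bar D(\ba\cdot\bxi)=\bar\bu\cdot J\ba+\ba\cdot J\bar\bu=0 .
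\]
Hence $\ba\cdot\bxi=N\beta$, and
\begin{equation}\label{lower}
|\bk\times\ba|=|\bk||\ba|\ge t|\alpha'\beta| .
\end{equation}

Let $\mathbf{B}=\ba\times\bk/|\bk|^2$ and
\[
\bw=\curl\big(m^{-2}\mathbf{B}\sin m\Theta\big)=m^{-1}\ba\cos m\Theta+m^{-2}(\curl\mathbf{B})\sin m\Theta .
\]
Then $\dv\bw=0$ and $\|\nabla\bw\|_\infty\le C$. Since $\bw\cdot\bk=\mathcal{O}(m^{-2})$, we have $\bw\cdot\nabla\bw=\mathcal{O}(m^{-2})$. Furthermore,
\[
\bar D\bw+\bw\cdot\nabla\bar\bu=\nabla\big(m^{-2}\lambda\sin m\Theta\big)+\mathcal{O}(m^{-2}),\qquad\nu\Delta(\bar\bu+\bw)=\mathcal{O}(\nu m).
\]
All these errors are uniform and supported in $\D_2$. So $\bar\bu+\bw$ solves \eqref{NS} up to an error $\mathcal{O}(m^{-2}+\nu m)$ in $L^2$, and its initial value is within $\mathcal{O}(m^{-2})$ of $\bu_0^\nu$.

Since $\nabla(\bar\bu+\bw)$ is uniformly bounded, the energy estimate for $\bz=\bu^\nu-\bar\bu-\bw$ gives
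\[
\sup_{t\le T}\|\bz\|_2^2+\nu\int_0^T\|\nabla\bz\|_2^2\,dt\le C(m^{-4}+\nu^2m^2).
\]
By \eqref{m}, $\nabla\bz\to0$ in $L^2(0,T;L^2)$. Therefore
\begin{equation}\label{wkb}
\int_0^T\big\|\curl\bu^\nu-\curl\bar\bu+\bk\times\ba\,\sin m\Theta\big\|_2\,dt\to0\qquad\text{as }\nu\to0 .
\end{equation}

{\bf Step II. Concentrating the profiles.} Fix a nonzero $f\in C_c^\infty((0,1))$. For $n\ge2$ take
\[
\alpha_n(r)=\frac{f(n(r-1))}{\sqrt n\,\log n},\qquad\beta_n(r)=\frac{\sqrt n\,f(n(r-1))}{\log n}.
\]
Then $\|\alpha_n\|_{H^1}+\|\beta_n\|_{L^2}\le C/\log n$, while $\|\alpha_n'\beta_n\|_{L^q}=c_qn^{1-1/q}(\log n)^{-2}$ with $c_q>0$.

Choose $\nu_n$ strictly decreasing to $0$ so that, for $\nu\le\nu_n$ and these profiles, $\|\beta_n\|_{H^1}/m\le1/\log n$ and the integral in \eqref{wkb} with $T=n$ is at most $1$. For $\nu_{n+1}<\nu\le\nu_n$, define $\bu_0^\nu$ using $\alpha_n$ and $\beta_n$.

By \eqref{data}, $\bu_0^\nu\to0$ in $H^1$, and $\|\eta_0^\nu\|_2\le C\sqrt{\nu\mu}\le\mu\sqrt\nu$ for small $\nu$. The integral of $|\sin m\Theta|^q$ over a period in $x_3$ is a positive constant depending only on $q$. So \eqref{lower} gives, for $1<q\le2$ and $n\ge T$,
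\[
\int_0^T\|\curl\bu^\nu\|_{L^q(\D_2)}\,dt\ge c\,T^2\,\frac{n^{1-1/q}}{(\log n)^2}-C(1+T),
\]
with $c>0$ and $C$ independent of $n$ and $\nu$. The right-hand side tends to infinity as $\nu\to0$. The case $q>2$ follows from H\"older's inequality.
\end{proof}

\section{Data for which no rate is needed}

We first treat bounded vorticity. The proof is a variant of the energy method of Yudovich and Chemin \cite{Y,Ch}; see \cite{DIS} for related results. We compare with a mollified Euler flow, so that nothing beyond \eqref{energy} is required of the viscous solutions.

\begin{lem}\label{yud}
Let $\bu_0\in\V_0$ with $\curl\bu_0\in L^\infty$, and let $T>0$. There is $\bu\in C([0,T];L^2)$ such that, whenever $\nu_n\to0$, $\bu_0^n\in\V$ and $\bu_0^n\to\bu_0$ in $L^2$, the corresponding solutions $\bu^n$ of \eqref{NS} converge to $\bu$ in $C([0,T];L^2)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{main} to the constant family $\bu_0^\nu=\bu_0$, with $p=2$ and with $p=\infty$. We obtain a solution $\bu\in C([0,T];L^2)$ with $\bom=\Omega\bxi$, where $\Omega\in L^\infty(0,T;L^2\cap L^\infty)$ solves the transport equation.

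Interior estimates for the div-curl system on unit balls show that $|\bu|\le C|\bxi|$ and that $\bu$ is locally log-Lipschitz, uniformly in time. So $\bu$ has a measure preserving flow $Y_t$, and $|\bxi(Y_t(\bx))|\le C|\bxi(\bx)|$. Bounded solutions of the transport equation are unique for divergence free fields in $L^1(0,T;W^{1,1}_{loc})$ with at most linear growth \cite{DL}. Hence $\Omega(t)\circ Y_t=\Omega_0$, and
\[
|\bom(t,Y_t(\bx))|\le C|\curl\bu_0(\bx)| .
\]
Thus $\bom\in L^\infty(0,T;L^2\cap L^\infty)$. It follows that $\nabla\bu\in L^\infty(0,T;L^2\cap L^4)$ and that $\bu$ is uniformly log-Lipschitz.

For $\delta\le1/2$, the field $\bu_\delta=\rho_\delta*\bu$ therefore satisfies
\[
\|\nabla\bu_\delta\|_\infty\le L\log(1/\delta),\qquad\|\bu-\bu_\delta\|_2\le C\delta,\qquad\|\Delta\bu_\delta\|_2\le C/\delta,
\]
for some $L\ge1$. It solves the Euler equations with the force
\[
\mathbf{f}_\delta=(\bu_\delta-\bu)\cdot\nabla\bu_\delta+\int\rho_\delta(\by)\big(\bu(\bx)-\bu(\bx-\by)\big)\cdot\nabla\bu(\bx-\by)\,d\by,
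\]
and $\|\mathbf{f}_\delta\|_2\le C\delta\|\nabla\bu\|_4^2\le C\delta$. The energy estimate for $\bz=\bu^n-\bu_\delta$ gives
\[
\frac{d}{dt}\|\bz\|_2\le L\log(1/\delta)\|\bz\|_2+C\delta+C\nu_n/\delta .
\]

Suppose that $\bu^n(t_0)\to\bu(t_0)$ in $L^2$, as is the case for $t_0=0$. On the interval $I=[t_0,t_0+1/(2L)]\cap[0,T]$ the Gronwall factor is at most $\delta^{-1/2}$. Hence
\[
\limsup_{n\to\infty}\ \sup_{t\in I}\|\bu^n(t)-\bu(t)\|_2\le C\delta^{1/2}.
\]
Let $\delta\to0$. Finitely many such intervals cover $[0,T]$, and the lemma follows.
\end{proof}

\begin{lem}\label{dense}
Smooth compactly supported fields are dense in $\V_0$.
\end{lem}

\begin{proof}
Let $\bv\in\V_0$. Then $\curl(\bv\times\bxi)=\bxi\cdot\nabla\bv-\bv\cdot\nabla\bxi=0$, so $\bv\times\bxi=\nabla\psi$ on $\R^3$ for some $\psi\in H^2_{loc}$. As $\bxi\cdot\nabla\psi=0$, the function $\psi$ is helical, and $\bv=\bxi\times\nabla\psi/N$. Conversely, this formula defines a divergence free helical field without swirl for any helical $\psi$.

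Let $c_R$ be the mean of $\psi$ on $\mathcal{C}_R=\{R<r<2R\}$, $R\ge1$. Put $\psi_R=\chi_R(\psi-c_R)$ and $\bv_R=\bxi\times\nabla\psi_R/N$. We have $|\nabla\psi|\le CR|\bv|$ on $\mathcal{C}_R$, so Poincar\'e's inequality gives $\|\psi-c_R\|_{L^2(\mathcal{C}_R)}\le CR^2\|\bv\|_{L^2(\mathcal{C}_R)}$. The field $\bxi\times\nabla\chi_R/N$ and its gradient are $\mathcal{O}(R^{-2})$. Hence
\[
\|\bv_R-\chi_R\bv\|_{H^1}\le C\|\bv\|_{L^2(\mathcal{C}_R)}\to0,
\]
and $\bv_R\to\bv$ in $H^1$. Finally, replace $\psi_R$ by $\rho_\delta*\psi_R$, which is helical because $\rho_\delta$ is radial, and let $\delta\to0$.
\end{proof}

The passage from a dense set to a residual one follows the idea used by Galeati \cite{G} for the planar Euler equations.

\begin{proof}[Proof of Theorem \ref{norate}]
Let $\bu^{\nu,\bv}$ be the solution of \eqref{NS} with datum $\bv\in\V$. For $\bu_0\in\V_0$ set
\[
\osc_T(\bu_0)=\inf_{\varepsilon>0}\diam\big\{\bu^{\nu,\bv}:\ 0<\nu<\varepsilon,\ \bv\in\V,\ \|\bv-\bu_0\|_2<\varepsilon\big\},
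\]
the diameter being taken in $C([0,T];L^2)$. For each integer $j\ge1$, the set $\mathcal{G}_j=\{\osc_j<1/j\}$ is open in $\V_0$. By Lemma \ref{yud} it contains all data with bounded vorticity, and by Lemma \ref{dense} it is dense. By Baire's theorem, $\mathcal{G}=\bigcap_j\mathcal{G}_j$ is a dense $G_\delta$ set.

If $\bu_0\in\mathcal{G}$, then $\osc_T(\bu_0)=0$ for every $T$. So all sequences as in the statement converge in $C([0,T];L^2)$ to one and the same limit $\bu$. Theorem \ref{main}, applied to $\bu_0^\nu=\bu_0$ with $p=2$, shows that $\bu$ has the stated properties.
\end{proof}

It remains open whether \eqref{hyp} can be dropped for every $\bu_0\in\V_0$, when the data converge in $H^1$ and one asks only for convergence of a subsequence. Theorem \ref{norate} confines possible counterexamples to a meager set of data with unbounded vorticity. Theorem \ref{sharp} is not such a counterexample, since there $\bu^\nu\to0$ in energy. It does show that a proof cannot rest on uniform $L^q$ bounds, $q>1$, for the full vorticity. We do not claim that the factor $\log\log(1/\nu)$ in \eqref{hyp} is optimal.

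\end{document}
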